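\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{introthm}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Constructing groups with prescribed finiteness properties over all rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n\geq 1$ we construct a subgroup of a right-angled Artin group that is of type $F_n$ and of type $FP$ over every field, but not of type $FP_{n+1}(\Z)$. We then determine all the ways in which the properties $FP_n(R)$ of a group can depend on the ring $R$.
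\end{abstract}

\section{Introduction}

This paper concerns the following invariant. Coefficient rings are associative, unital and non-zero.

\begin{definition}
A group $G$ is of \emph{type $FP_n(R)$} if the trivial $RG$-module $R$ has a projective resolution that is finitely generated in degrees at most $n$. It is of \emph{type $FP(R)$} if $R$ has a resolution of finite length by finitely generated projectives. The \emph{finiteness length} $\phi_R(G)$ is the supremum of those $n$ for which $G$ is of type $FP_n(R)$.
\end{definition}

We always have $\phi_R(G)\geq\phi_\Z(G)$, and $\phi_R(G)\geq1$ exactly when $G$ is finitely generated. The groups of Bestvina and Brady \cite{BB} show that the first inequality can be strict, but for each of them some field attains the integral value.

By extending Leary's branched covers \cite{Lea}, R.~Kropholler \cite{Kro} produced groups of type $FP_2$ over all fields that are not of type $FP_2(\Z)$. He also showed that the set of primes $p$ for which $FP_2(\F_p)$ fails is arbitrary. He left open the corresponding statements for $FP_k$ and $FP$, and raised the possibility that some other collection of rings detects $FP_2(\Z)$.

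Further examples come from Abels's groups, which can be chosen of type $F_k$ with centre $\Z[1/p]$ \cite{AB}. The quotient by the centre is then of type $FP_k$ over every field and not of type $FP_2(\Z)$; we believe that for $k=2$ this observation goes back to Bieri and Strebel \cite{BS}. This argument covers only finitely many degrees at a time. Like Kropholler's, the resulting groups are not finitely presented.

Our results involve two sets of primes attached to a ring:
\[
N(R)=\{p\mid pR\neq R\},\qquad U(R)=\{p\mid p^kR\neq p^{k+1}R\text{ for all }k\geq0\}\subset N(R).
\]
For a field $U(R)$ is empty, while $U(\Z)$ contains every prime. The first theorem settles the $FP_k$ and $FP$ cases, with finitely presented examples when $n\geq2$.

\begin{introthm}{Theorem \ref{thm:raag}}
Let $n\geq1$ and let $p$ be a prime. There is a subgroup $K$ of a right-angled Artin group, of type $F_n$ and cohomological dimension $n+2$, that is of type $FP(R)$ if $p\notin U(R)$ and is not of type $FP_{n+1}(R)$ if $p\in U(R)$. In particular, $K$ is of type $FP$ over every field but not of type $FP_{n+1}(\Z)$.
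\end{introthm}

The dimension $n+2$ is the smallest possible. The second theorem describes every function $R\mapsto\phi_R(G)$ that occurs. We take the infimum of the empty set to be $\infty$. For a family $(x_j)$ in $\Z\cup\{\infty\}$, we let $\liminf x_j$ be the supremum of those $n$ with $x_j\geq n$ for all but finitely many $j$. Thus the $\liminf$ of a finite family is $\infty$.

\begin{definition}
A \emph{profile} consists of elements $\ell$ and $a_p,b_p,c_p$ ($p$ prime) of $\{1,2,\dots,\infty\}$ such that $c_p\leq b_p+1$ for all $p$. Put $\ell_R=\ell$ if $R$ has characteristic zero and $\ell_R=\infty$ otherwise. A group $G$ \emph{has this profile} if, for every ring $R$,
\begin{equation}\label{eq:profile}
\phi_R(G)=\min\Big\{\ell_R,\ \inf_{p\in N(R)}a_p,\ \inf_{p\in U(R)}b_p,\ \liminf_{p\in N(R)}c_p\Big\}.
\end{equation}
\end{definition}

\begin{introthm}{Theorem \ref{thm:class}}
Every finitely generated group has a profile, and every profile is the profile of a finitely generated group.
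\end{introthm}

We single out three consequences. By the first, the finiteness lengths in different characteristics are completely independent.

\begin{introthm}{Corollary \ref{cor:fields}}
Let $m,\ell_0,\ell_2,\ell_3,\ell_5,\ldots\in\{1,2,\dots,\infty\}$ satisfy $m\leq \ell_q$ for all $q$. There is a group $G$ with $\phi_\Z(G)=m$ and $\phi_F(G)=\ell_q$ for every field $F$ of characteristic $q$.
\end{introthm}

\begin{introthm}{Corollary \ref{cor:local}}
There is a group of type $FP_\infty$ over every local ring that is not of type $FP_2(\Z[1/m])$ for any $m\geq1$.
\end{introthm}

The third identifies the collections of rings that detect $FP_n(\Z)$. The answer does not depend on $n$.

\begin{introthm}{Corollary \ref{cor:detect}}
Let $2\leq n\leq\infty$ and let $\CR$ be a collection of rings. Every group that is of type $FP_n(R)$ for all $R\in\CR$ is of type $FP_n(\Z)$ if and only if both of the following hold:
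\begin{enumerate}
\item every prime lies in $U(R)$ for some $R\in\CR$;
\item every infinite set of primes has infinite intersection with $N(R)$ for some $R\in\CR$.
\end{enumerate}
\end{introthm}

We do not use branched covers. Theorem \ref{thm:raag} is a computation of Novikov homology for an HNN extension of a right-angled Artin group. To realise profiles, we show in Section \ref{sec:complexes} that the finiteness lengths of any complex of countable abelian groups with homology in degrees at least two are those of a group.

Section \ref{sec:complexes} relies on an embedding theorem from the recent preprint of Bartholdi and Mikhailov \cite{BM}, which in turn uses a method from \cite{OAI}. The second half of Theorem \ref{thm:class} and the three corollaries therefore depend on \cite{BM}. Theorem \ref{thm:raag} and the first half of Theorem \ref{thm:class} do not.

\section{Preliminaries}

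\subsection{Finiteness lengths of complexes}

Modules are left modules and chain complexes are bounded below. A module is regarded as a complex in degree $0$, and $C[k]_i=C_{i-k}$. For a complex $C$ over a ring $\Lambda$, define:
\begin{itemize}
\item $\phi(C)$, the supremum of those $n$ for which $C$ is quasi-isomorphic to a complex of projectives that is finitely generated in degrees at most $n$;
\item $\kappa(C)$, the supremum of those $n$ for which $H_i(C)=0$ for all $i\leq n$.
\end{itemize}
By Brown's criterion \cite{Bro}, $\phi(C)\geq n$ if and only if $\varinjlim\Ext^i_\Lambda(C,M_\alpha)=0$ for all $i\leq n$ and all direct systems of modules with $\varinjlim M_\alpha=0$.

Call a ring homomorphism $\Lambda\to\Lambda'$ \emph{faithful} if $\Lambda'\otimes_\Lambda M\neq0$ for every non-zero module $M$. Free extensions are faithful, as are surjections with nilpotent kernel.

\begin{lemma}\label{lem:calc}
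\begin{enumerate}
\item We have $\phi(C[k])=\phi(C)+k$ and $\phi(C\oplus C')=\min\{\phi(C),\phi(C')\}$. In an exact triangle $C'\to C\to C''$ we have $\phi(C)\geq\min\{\phi(C'),\phi(C'')\}$. Hence, if the cone of a map has $\phi=\infty$, then its source and target have the same $\phi$.
\item We have $\kappa(C)\leq\phi(C)$. If $\kappa(C)=n<\infty$, then $\phi(C)>n$ if and only if $H_{n+1}(C)$ is finitely generated.
\item If complexes $C^j$ have a common lower bound, then
\[
\phi\Big(\bigoplus_j C^j\Big)=\min\{\inf_j\phi(C^j),\ \liminf_j\kappa(C^j)\}.
\]
\item Derived base change along $\Lambda\to\Lambda'$ does not decrease $\phi$ or $\kappa$. It preserves both if $\Lambda\to\Lambda'$ is faithful.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from Brown's criterion.

For (2), if $\kappa(C)=n$ then $C$ has a projective resolution starting in degree $n+1$, whose first term is any given projective mapping onto $H=H_{n+1}(C)$. Conversely, we have $\Ext^{n+1}(C,-)=\Hom(H,-)$. If $\phi(C)>n$, then applying the criterion to the quotients of $H$ by its finitely generated submodules shows that $H$ is finitely generated.

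For (3), let $P\to\bigoplus C^j$ be a quasi-isomorphism with $P_i$ finitely generated for $i\leq n$. The image of $P_{\leq n}$ lies in finitely many summands, so all other summands have $\kappa\geq n$. The rest follows from (1) and (2).

The first claim of (4) is clear. Assume the homomorphism is faithful and $C$ consists of projectives. If $\kappa(C)=n<\infty$, then $H_{n+1}(\Lambda'\otimes C)=\Lambda'\otimes H_{n+1}(C)\neq0$, so $\kappa$ is preserved. If $\phi(C)=n<\infty$, we may assume that $C_{\leq n}$ is finitely generated. By (1) we may replace $C$ with $C/C_{\leq n}$. Then $H=H_{n+1}(C)$ is not finitely generated, by (2). If $\Lambda'\otimes H$ were finitely generated, some finitely generated $H'\subset H$ would satisfy $\Lambda'\otimes(H/H')=0$, contradicting faithfulness. So $\phi(\Lambda'\otimes C)=n$ by (2).
\end{proof}

For a complex $C$ of $\Z G$-modules, let $\phi_R(C)$ and $\kappa_R(C)$ be the invariants of $R\otimes^{\mathbb L}_\Z C$ over $RG$. Thus $\phi_R(G)=\phi_R(\Z)$. Complexes of abelian groups are the case $G=1$. By Lemma \ref{lem:calc}(4), these invariants are unchanged by induction to a larger group and by faithful maps $R\to R'$. In particular $\phi_R(\Z[G/A])=\phi_R(A)$ for $A\leq G$. Over a finite product of rings, each invariant is the minimum of its values over the factors.

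\subsection{Primes in a ring}

\begin{lemma}\label{lem:ring}
For a prime $p$ and a ring $R$ the following are equivalent:
\begin{enumerate}
\item $p\notin U(R)$;
\item $R=R'\times R''$ with $p$ invertible in $R'$ and nilpotent in $R''$, where one factor may be zero;
\item $R\otimes\Z/p^\infty=0$;
\item $p-\tau$ has a left inverse in the Laurent series ring $R((\tau))$.
\end{enumerate}
When these hold, $p-\tau$ is a unit of $R((\tau))$.
\end{lemma}
\begin{proof}
Given (1), write $p^k=p^{2k}r$. Then $e=p^kr$ is a two-sided identity for the ideal $p^kR$, so it is a central idempotent. The rings $R'=eR$ and $R''=(1-e)R$ give (2).

Clearly (2) implies (3). Since $R\otimes\Z/p^\infty=\varinjlim R/p^jR$, condition (3) forces $1\in R/pR$ to die in the limit. This says that $p^k\in p^{k+1}R$ for some $k$, which is (1).

Given (2), the element $p-\tau$ is the unit $p(1-p^{-1}\tau)$ over $R'$ and the unit $-\tau(1-p\tau^{-1})$ over $R''$. Finally, suppose $(\sum_{i\geq-k}r_i\tau^i)(p-\tau)=1$ with $k\geq1$. Comparing coefficients gives $p^kr_{-1}=pr_{-k}=0$ and $pr_0-r_{-1}=1$. So $p^k=p^{k+1}r_0$, which is (1).
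\end{proof}

\subsection{Right-angled Artin groups and Novikov rings}

Let $L$ be a finite flag complex and $A_L$ its right-angled Artin group. If $L'\subset L$ is a full subcomplex, then $A_{L'}\leq A_L$. The Salvetti complex gives a free $\Z A_L$-resolution of $\Z$. It has a generator $e_\sigma$ of degree $k+1$ for each oriented $k$-simplex $\sigma=[v_0,\dots,v_k]$, including the empty one, and
\begin{equation}\label{eq:salvetti}
\partial e_\sigma=\sum_i(-1)^i(v_i-1)\,e_{\sigma\smallsetminus v_i}.
\end{equation}
Let $BB_L$ be the kernel of the map $A_L\to\Z$ sending each vertex to $1$. If $L$ is $(n-1)$-connected, then $BB_L$ is of type $F_n$ \cite{BB}.

For an epimorphism $\chi\colon\Gamma\to\Z$, the \emph{Novikov ring} $\Lambda^\pm$ consists of the formal sums $\sum r_gg$, with $r_g\in R$, whose support meets each set $\{g\mid\pm\chi(g)\leq k\}$ in a finite set. We use the criterion of Bieri--Renz \cite{BR} and Sikorav, which is proved for arbitrary rings in \cite{Fis}.

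\begin{theorem}\label{thm:sikorav}
Let $\Gamma$ be of type $FP_k(R)$. Then $\ker\chi$ is of type $FP_k(R)$ if and only if $\Tor_i^{R\Gamma}(\Lambda^\pm,R)=0$ for both signs and all $i\leq k$.
\end{theorem}

\subsection{Embeddings in groups of type $FP_\infty$}

Let $\CO\subset\mathbb N$. A countable group is \emph{$\CO$-recursively presented} if it has a presentation whose relators can be enumerated by a Turing machine with oracle $\CO$.

\begin{theorem}[Bartholdi--Mikhailov {\cite[Appendix A]{BM}}]\label{thm:BM}
For every $\CO$ there is a two-generator $\CO$-recursively presented group of type $FP_\infty(\Z)$ that contains a copy of every countable $\CO$-recursively presented group. In particular, every countable group embeds in a group of type $FP_\infty(\Z)$.
\end{theorem}

\section{Groups that are $FP$ over fields}

Fix $n\geq1$ and a prime $p$.

\medskip\noindent\textbf{Construction of $K$.}
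By simplicial approximation, there are triangulated $n$-spheres $S,\Sigma$ and simplicial maps $S\to\Sigma$ of degrees $p$ and $1$. Let $L_0$ and $L_1$ be their respective simplicial mapping cylinders, and put $L=L_0\cup_\Sigma L_1$. Let $S_i\subset L_i$ be the copy of $S$, and let $\theta\colon S_0\to S_1$ be the natural isomorphism. After a barycentric subdivision, $L$ is flag and the subcomplexes $L_i$, $S_i$, $\Sigma$ and $S_i\sqcup\Sigma$ are full.

The complex $L$ has dimension $n+1$ and deformation retracts onto $\Sigma$. In $H_n(L)=\Z$ we have $[S_0]=p[\Sigma]$ and $[S_1]=[\Sigma]$. Form the HNN extension
\[
\Gamma=\langle A_L,t\mid tvt^{-1}=\theta(v)\text{ for all vertices }v\in S_0\rangle .
\]
Let $\chi\colon\Gamma\to\Z$ send $t$ and every vertex to $1$, and set $K=\ker\chi$.

\begin{lemma}\label{lem:embed}
The group $\Gamma$ embeds in a right-angled Artin group.
\end{lemma}
\begin{proof}
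Glue $S_0$ to $S_1$ by $\theta$ to obtain $T=L_0\cup_{S\sqcup\Sigma}L_1$. As $S\sqcup\Sigma$ is full in both pieces, $T$ is a flag complex in which $L_0$ and $L_1$ are full. The group
\[
B=\langle A_T,x,y\mid [x,A_\Sigma]=[y,A_S]=1\rangle
\]
is a right-angled Artin group, and it is an HNN extension of $A_T$ with stable letters $x,y$. Define $\Gamma\to B$ by $g\mapsto g$ on $A_{L_0}$, by $g\mapsto xgx^{-1}$ on $A_{L_1}$, and by $t\mapsto xy$.

Now $\Gamma$ is the fundamental group of a graph of groups with vertex groups $A_{L_0},A_{L_1}$ and edge groups $A_\Sigma,A_S$. Our map is injective on the vertex groups. It replaces each traversal of the first edge by $x^{\pm1}$ and each traversal of the second by $y^{\pm1}$. The edge groups in $\Gamma$ and $B$ are the same, so reduced loops go to reduced words. The map is injective by Britton's lemma.
\end{proof}

In the next proof we rescale the Salvetti complex by the elements $v-1$. This is a familiar device; see \cite{Sch} for the Novikov homology of right-angled Artin groups.

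\begin{lemma}\label{lem:novikov}
The trivial $\Z\Gamma$-module has a finite free resolution of length $n+2$. For $\Lambda=\Lambda^\pm$, the groups $\Tor_*^{R\Gamma}(\Lambda,R)$ are the homology of the complex
\[
\Lambda\longrightarrow\Lambda,\qquad\lambda\mapsto\lambda(p-t^{-1}),
\]
placed in degrees $n+2$ and $n+1$.
\end{lemma}
\begin{proof}
The Bass--Serre tree of $\Gamma$ gives an exact sequence
\[
0\to\Z[\Gamma/A_{S_0}]\to\Z[\Gamma/A_L]\to\Z\to0,\qquad gA_{S_0}\mapsto gA_L-gt^{-1}A_L.
\]
Let $P(S_0)$ and $P(L)$ be the resolutions \eqref{eq:salvetti} induced up to $\Gamma$. Since $t^{-1}(\theta(v)-1)=(v-1)t^{-1}$, the first map in the sequence lifts to the chain map
\[
\psi\colon P(S_0)\to P(L),\qquad \psi(e_\sigma)=e_\sigma-t^{-1}e_{\theta\sigma}.
\]
The cone of $\psi$ is the required resolution.

Each $v-1$ is a unit of $\Lambda$, because $\chi(v)\neq0$. For a simplex $\sigma$, let $u_\sigma$ be the product of the commuting units $v-1$ with $v\in\sigma$. After tensoring with $\Lambda$, use the bases $f_\sigma=u_\sigma^{-1}e_\sigma$. Since $u_\sigma^{-1}t^{-1}=t^{-1}u_{\theta\sigma}^{-1}$, we obtain
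\[
\partial f_\sigma=\sum_i(-1)^if_{\sigma\smallsetminus v_i},\qquad\psi(f_\sigma)=f_\sigma-t^{-1}f_{\theta\sigma}.
\]
So the two complexes become the augmented simplicial chain complexes of $S_0$ and $L$ with coefficients in $\Lambda$, shifted up by one. Each has homology $\Lambda$, concentrated in degree $n+1$. On homology, $\psi$ sends $\lambda[S_0]$ to $\lambda[S_0]-\lambda t^{-1}[S_1]=\lambda(p-t^{-1})[\Sigma]$.
\end{proof}

\begin{theorem}\label{thm:raag}
The group $K$ is a subgroup of a right-angled Artin group, is of type $F_n$, and has cohomological dimension $n+2$. It is of type $FP(R)$ if $p\notin U(R)$, and it is not of type $FP_{n+1}(R)$ if $p\in U(R)$.
\end{theorem}
\begin{proof}
The first claim follows from Lemma \ref{lem:embed}. Since $\chi(A_{S_0})=\Z$, the group $K$ acts transitively on the vertices and on the edges of the Bass--Serre tree of $\Gamma$. Hence $K$ is an HNN extension of $BB_L$ along a copy of $BB_{S_0}$. Both $L$ and $S_0$ are $(n-1)$-connected, so these two groups are of type $F_n$, and therefore so is $K$. By Lemma \ref{lem:novikov}, $K$ has cohomological dimension at most $n+2$.

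The element $p-t^{-1}=-t^{-1}(1-pt)$ is always a unit of $\Lambda^+$. Put $\tau=t^{-1}$. The ring $\Lambda^-$ contains $R((\tau))$ and retracts onto it by $g\mapsto t^{\chi(g)}$.

If $p\notin U(R)$, then $p-\tau$ is a unit of $\Lambda^-$ by Lemma \ref{lem:ring}. By Lemma \ref{lem:novikov} and Theorem \ref{thm:sikorav}, $K$ is of type $FP_\infty(R)$. Being finite dimensional, it is of type $FP(R)$.

If $p\in U(R)$, then $p-\tau$ has no left inverse in $R((\tau))$, and so it has none in $\Lambda^-$. Hence $\Tor_{n+1}^{R\Gamma}(\Lambda^-,R)\neq0$, and $K$ is not of type $FP_{n+1}(R)$.

Finally, let $G$ be any group of type $FP_n(\Z)$ and $FP_{n+1}(\Q)$ with cohomological dimension at most $n+1$. In a free resolution of $\Z$ that is finitely generated up to degree $n$, the module $P$ of $n$-cycles is projective, and $\Q\otimes P$ is finitely generated. Write $P$ as a summand of a free module. Finite generation of $\Q\otimes P$ forces $P$ to lie in the span of finitely many basis elements. So $P$ is finitely generated and $G$ is of type $FP_{n+1}(\Z)$. Thus $K$ has dimension exactly $n+2$, and no example has smaller dimension.
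\end{proof}

\section{From chain complexes to groups}\label{sec:complexes}

We first realise one abelian group and then combine infinitely many of them. The first step removes unwanted cells by amalgamating with overgroups that have good finiteness properties. This idea appears in the work of Brown and Leary \cite{BL}.

Let $A$ be a group. Suppose that we are given subgroups $A_\sigma$, for the subsets $\sigma\subset\{1,2,3\}$ of size at most two, with $A_\emptyset=A$ and $A_\sigma\leq A_\rho$ whenever $\rho\subset\sigma$. We write $i$ for a subset of size one and $e$ for a subset of size two. The natural projections, with the simplicial signs, define a complex in degrees $2,1,0$:
\[
C(A_\bullet)=\Big(\bigoplus_e\Z[A/A_e]\to\bigoplus_i\Z[A/A_i]\to\Z\Big).
\]

\begin{proposition}\label{prop:triangle}
If $A$ is countable, there is a group $G$ with $\phi_R(G)=\phi_R(C(A_\bullet))$ for all $R$.
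\end{proposition}
\begin{proof}
By Theorem \ref{thm:BM}, embed each $A_e$ in a group $B_e$ of type $FP_\infty(\Z)$. Let $B=B_\emptyset$ be obtained from $A$ by amalgamating the three groups $B_e$ along the subgroups $A_e$. Let $B_i$ be obtained from $A_i$ by amalgamating the two groups $B_e$ with $i\subset e$ along the subgroups $A_e$. Reduced words in $B_i$ remain reduced in $B$, so $B_i\leq B$.

Next embed each $B_i$ in a group $G_i$ of type $FP_\infty(\Z)$. Let $G=G_\emptyset$ be obtained from $B$ by amalgamating the three groups $G_i$ along the subgroups $B_i$, and put $G_e=B_e$. Since $A_\sigma\leq B_\sigma\leq G_\sigma$, there are surjective chain maps
\begin{equation}\label{eq:twomaps}
\Z G\otimes_{\Z A}C(A_\bullet)\longrightarrow\Z G\otimes_{\Z B}C(B_\bullet)\longrightarrow C(G_\bullet).
\end{equation}
We claim that both are quasi-isomorphisms.

For $J\leq G$ write $[J]=\Z[G/J]$. Suppose that $V'\leq G$ is obtained from $V$ by amalgamating groups $J_k'$ along subgroups $J_k\leq V$. Its Bass--Serre tree gives an exact sequence
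\[
0\to\bigoplus_k[J_k]\to[V]\oplus\bigoplus_k[J_k']\to[V']\to0.
\]
Hence the natural map
\begin{equation}\label{eq:excision}
\bigoplus_k\ker([J_k]\to[J_k'])\longrightarrow\ker([V]\to[V'])
\end{equation}
is an isomorphism.

Put $Z_e=\ker([A_e]\to[B_e])$. Applying \eqref{eq:excision} to each $B_i$ and to $B$ identifies the kernel of the first map in \eqref{eq:twomaps} with
\[
\bigoplus_e\big(Z_e\to Z_e\oplus Z_e\to Z_e\big).
\]
Each summand is the augmented chain complex of an edge with coefficients in $Z_e$, so it is acyclic. The kernel of the second map is zero in degree $2$, and its remaining differential is the isomorphism \eqref{eq:excision} for the amalgam $G$. This proves the claim.

The modules $[G_e]$ and $[G_i]$ have $\phi_R=\infty$. By Lemma \ref{lem:calc}(1), the inclusion $\Z\to C(G_\bullet)$ preserves $\phi_R$. So $\phi_R(G)=\phi_R(C(G_\bullet))=\phi_R(C(A_\bullet))$.
\end{proof}

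\begin{proposition}\label{prop:abelian}
For every countable abelian group $M$ there is a finitely generated group $G$ with $\phi_R(G)=\phi_R(M)+2$ for all $R$.
\end{proposition}
\begin{proof}
A free resolution of $M$ of length one gives a countable connected simplicial $2$-complex $Y$ with $H_1(Y)=M$ and $H_2(Y)=0$. By attaching extra triangles along single edges, we may assume that every simplex is a face of a triangle. After barycentric subdivision, the vertices are coloured by $1,2,3$, and each triangle has all three colours.

For $\sigma\subset\{1,2,3\}$, let $Y_\sigma$ be the set of simplices with colour set $\sigma$, so that $Y_\emptyset$ is a point. Let $X$ be the set of triangles, and let $x_\sigma\in Y_\sigma$ be the face of $x\in X$ with colour set $\sigma$. Let $\Theta_\sigma$ be the connected graph with vertex set $\{*\}\sqcup Y_\sigma$ and one edge from $*$ to $x_\sigma$ for each $x\in X$.

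For $\rho\subset\sigma$, the face map gives a map $\Theta_\sigma\to\Theta_\rho$ that is bijective on edges. It is an immersion, so it is injective on fundamental groups. Thus the groups $A_\sigma=\pi_1(\Theta_\sigma,*)$ are subgroups of $A=A_\emptyset$, nested as required. The graph $\Theta_{\{1,2,3\}}$ is a tree, so $A_{\{1,2,3\}}=1$.

Pull back the universal cover of $\Theta_\emptyset$ to $\Theta_\sigma$. The result is a forest whose set of components is $A/A_\sigma$. Its cellular chains give an exact sequence
\[
0\to\Z A\otimes\Z X\to\Z A\oplus(\Z A\otimes\Z Y_\sigma)\to\Z[A/A_\sigma]\to0.
\]
These sequences are natural in $\sigma$. The maps between them are the identity on $\Z A\otimes\Z X$ and on the summand $\Z A$, and they are induced by the face maps on $\Z A\otimes\Z Y_\sigma$.

Sum over all eight subsets $\sigma$, placing $\sigma$ in degree $|\sigma|$ and using the simplicial signs. The two terms that are independent of $\sigma$ give acyclic complexes. The terms $\Z Y_\sigma$ give the augmented chain complex of $Y$ shifted up by one, which is quasi-isomorphic to $M[2]$. Therefore the complex $\bigoplus_\sigma\Z[A/A_\sigma]$ is quasi-isomorphic to $\Z A\otimes M[2]$.

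This complex contains $C(A_\bullet)$, with quotient $\Z A[3]$. Hence $\phi_R(C(A_\bullet))=\phi_R(M)+2$, and Proposition \ref{prop:triangle} provides $G$. As $\phi_\Z(M)\geq-1$, the group $G$ is finitely generated.
\end{proof}

To combine infinitely many groups, we build a sequence in which each group is defined in terms of the next. The apparent circularity is removed by the diagonal argument familiar from Kleene's recursion theorem. Universal groups are also embedded in themselves, for other purposes, in \cite{BM,FZ}.

\begin{proposition}\label{prop:tower}
For any finitely generated groups $Q_0,Q_1,\dots$ there is a finitely generated group $G$ with $\phi_R(G)=\inf_d(\phi_R(Q_d)+d)$ for all $R$.
\end{proposition}
\begin{proof}
Choose presentations of the $Q_d$ on finite sets $X_d$, and let $\CO$ encode this whole sequence of presentations. Let $E=\langle\alpha,\beta\rangle$ be the group of Theorem \ref{thm:BM} for $\CO$.

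For each $d\geq0$ and each triple $u=(u_1,u_2,u_3)$ of words in $\alpha,\beta$, let $X_{d,u}$ be a copy of the finite set $\{\alpha,\beta,\alpha',\beta'\}\sqcup X_d$. Enumerate the disjoint union of all the sets $X_{d,u}$, computably in $\CO$, as $g_1,g_2,\dots$. In the free group on $x,y,s$ put
\[
h_j=y^jxy^{-j},\qquad w_j(x,y,s)=sh_js^{-1}h_j^{-1}.
\]
Now define
\[
J_{d,u}=\langle w_j(u_1,u_2,u_3)\mid g_j\in X_{d+1,u}\rangle\leq E,\qquad W_{d,u}=(E*_{J_{d,u}}E)*Q_d .
\]
The group $W_{d,u}$ is generated by $X_{d,u}$, where $\alpha',\beta'$ generate the second copy of $E$. Its relators can be enumerated with oracle $\CO$, uniformly in $(d,u)$. So the free product $P$ of all the groups $W_{d,u}$ is $\CO$-recursively presented on the generators $g_j$.

Following \cite{HNN}, form
\[
P^*=\langle P,x,y,s\mid sh_js^{-1}=g_jh_j\text{ for all }j\rangle.
\]
The families $(h_j)$ and $(g_jh_j)$ both freely generate free subgroups of $P*F(x,y)$, as one sees by projecting to $F(x,y)$. So $P^*$ is an HNN extension of $P*F(x,y)$. It contains $P$, and $g_j=w_j(x,y,s)$ in $P^*$. It is also $\CO$-recursively presented, so there is an embedding $\iota\colon P^*\to E$.

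Fix a triple $u$ of words representing $\iota(x),\iota(y),\iota(s)$, and write $W_d=W_{d,u}$. For this $u$ we have $w_j(u_1,u_2,u_3)=\iota(g_j)$. Therefore $J_{d,u}=\iota(W_{d+1})$, and for every $d$
\[
W_d\cong(E*_{W_{d+1}}E)*Q_d .
\]
For a double $D=E*_JE$, the exact sequence $0\to\Z[D/J]\to\Z[D/E]^2\to\Z\to0$ gives $\phi_R(D)=\phi_R(J)+1$. In the same way, the finiteness length of a free product is the minimum of those of its factors. Hence $\phi_R(W_d)=\min\{\phi_R(Q_d),\phi_R(W_{d+1})+1\}$, and by induction
\[
\phi_R(W_0)=\min\Big\{\min_{d<k}(\phi_R(Q_d)+d),\ \phi_R(W_k)+k\Big\}
\]
for every $k$. Letting $k\to\infty$ shows that $G=W_0$ has the required property.
\end{proof}

\begin{theorem}\label{thm:complexes}
Let $M_2,M_3,\dots$ be countable abelian groups, and let $C=\bigoplus_{d\geq2}M_d[d]$. There is a finitely generated group $G$ with $\phi_R(G)=\phi_R(C)$ for every ring $R$.
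\end{theorem}
\begin{proof}
Since $\kappa_R(M_d[d])\geq d-1$, Lemma \ref{lem:calc}(3) gives $\phi_R(C)=\inf_d(\phi_R(M_d)+d)$. Let $Q_d$ be the group that Proposition \ref{prop:abelian} associates to $M_{d+2}$, and apply Proposition \ref{prop:tower}.
\end{proof}

\section{Classification of finiteness lengths}

Call a complex of $\Z G$-modules \emph{$p$-primary} if every element of its homology is killed by a power of $p$.

\begin{lemma}\label{lem:primary}
Let $D$ be $p$-primary. Then
\[
(\phi_R(D),\kappa_R(D))=
\begin{cases}
(\infty,\infty),&\text{if }p\notin N(R),\\
(\phi_{\F_p}(D),\kappa_{\F_p}(D)),&\text{if }p\in N(R)\smallsetminus U(R),\\
(\phi_\Z(D),\kappa_\Z(D)),&\text{if }p\in U(R).
\end{cases}
\]
Moreover, $\kappa_\Z(D)=\min\{\phi_\Z(D),\kappa_{\F_p}(D)\}$ and $\kappa_{\F_p}(D)\leq\kappa_\Z(D)+1$.
\end{lemma}
\begin{proof}
The complex $\Z[1/p]\otimes D$ is acyclic, which gives the first case.

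In the second case, write $R=R'\times R''$ as in Lemma \ref{lem:ring}. Here $R''\neq0$, and the factor $R'$ contributes nothing. The maps $R''\to R''/pR''$ and $\F_p\to R''/pR''$ are both faithful, which gives the claim.

In the third case, it suffices to show that $\Z\to R\times\Z[1/p]$ is faithful, since the factor $\Z[1/p]$ contributes nothing. A non-zero abelian group $M$ with $M[1/p]=0$ is a $p$-group, so it maps onto $\Z/p$ or onto $\Z/p^\infty$. We have $R/pR\neq0$, and $R\otimes\Z/p^\infty\neq0$ by Lemma \ref{lem:ring}. So $R\otimes M\neq0$.

For the last statement we may assume that $k=\kappa_\Z(D)$ is finite. Put $H=H_{k+1}(D)$. By the universal coefficient theorem, $H_{k+1}(\F_p\otimes^{\mathbb L}D)=H/pH$, and $H_{k+2}(\F_p\otimes^{\mathbb L}D)$ maps onto $\Tor(\F_p,H)\neq0$. If $H\neq pH$, then $\kappa_{\F_p}(D)=k\leq\phi_\Z(D)$. If $H=pH$, then $\kappa_{\F_p}(D)=k+1$. In this case $H$ has unbounded exponent, so it is not finitely generated over $\Z G$, and $\phi_\Z(D)=k$.
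\end{proof}

\begin{lemma}\label{lem:sum}
Let $D=\bigoplus_pD_p$, where the $D_p$ are $p$-primary complexes with a common lower bound. Put
\[
a_p=\phi_{\F_p}(D_p),\qquad b_p=\phi_\Z(D_p),\qquad c_p=\kappa_{\F_p}(D_p).
\]
Then $c_p\leq b_p+1$, and for every ring $R$
\[
\phi_R(D)=\min\Big\{\inf_{p\in N(R)}a_p,\ \inf_{p\in U(R)}b_p,\ \liminf_{p\in N(R)}c_p\Big\}.
\]
\end{lemma}
\begin{proof}
The inequality follows from the last statement of Lemma \ref{lem:primary}. Write $N=N(R)$ and $U=U(R)$. By Lemmas \ref{lem:calc}(3) and \ref{lem:primary}, $\phi_R(D)$ is the minimum of
\[
\inf_{N\smallsetminus U}a_p,\qquad\inf_Ub_p,\qquad\liminf_{N\smallsetminus U}c_p,\qquad\liminf_U\,\min\{b_p,c_p\}.
\]
This is the stated value, because $b_p\leq a_p$ and $\inf_Ub_p\leq\liminf_Ub_p$.
\end{proof}

\begin{theorem}\label{thm:class}
Every finitely generated group has a profile, and every profile is the profile of a finitely generated group.
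\end{theorem}
\begin{proof}
Let $G$ be finitely generated, and put $\ell=\phi_\Q(G)$ and $a_p=\phi_{\F_p}(G)$.

Suppose first that $R$ has positive characteristic. Then $N(R)$ is finite, $U(R)$ is empty, and $R=\prod_{p\in N(R)}R_p$ with $p$ nilpotent in $R_p$. The maps $R_p\to R_p/pR_p$ and $\F_p\to R_p/pR_p$ are faithful. So $\phi_R(G)=\min_{p\in N(R)}a_p$, which is \eqref{eq:profile} for any choice of $b_p$ and $c_p$.

To define $b_p$ and $c_p$, we build a complex $F\to\Z$ of finitely generated free $\Z G$-modules $F_i$ with $0\leq i\leq\ell$. Start with the chain complex $F_1\to F_0$ of a Cayley graph. Suppose that $i<\ell$ and that $F_{\leq i}\to\Z$ has been built and is rationally exact below degree $i$. By Schanuel's lemma, $\Q\otimes\ker(F_i\to F_{i-1})$ is finitely generated over $\Q G$. Clear denominators in a finite generating set, and map a basis of $F_{i+1}$ to the resulting cycles.

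Let $C$ be the cone of $F\to\Z$. Then $\phi_R(C)=\phi_R(G)$ for all $R$. The group $H_i(C)$ is zero for $i\leq1$ and torsion for $i\leq\ell$. Let $C\to D$ be the truncation that keeps the homology in degrees at most $\ell$, with $D=C$ if $\ell=\infty$. The fibre of this map has $\kappa\geq\ell$. So Lemma \ref{lem:calc} gives, for every $R$,
\begin{equation}\label{eq:trunc}
\min\{\ell,\phi_R(G)\}=\min\{\ell,\phi_R(D)\}.
\end{equation}

As $\Q\otimes D$ is acyclic, $D$ is quasi-isomorphic to $(\Q/\Z\otimes^{\mathbb L}D)[-1]=\bigoplus_pD_p$, where $D_p=(\Z/p^\infty\otimes^{\mathbb L}D)[-1]$. The homology of $D_p$ is the $p$-primary part of that of $D$, so it vanishes in degrees at most $1$. Put $b_p=\phi_\Z(D_p)$ and $c_p=\kappa_{\F_p}(D_p)$. These numbers are at least $1$, and $c_p\leq b_p+1$ by Lemma \ref{lem:sum}. Taking $R=\F_p$ in \eqref{eq:trunc} gives
\[
\min\{\ell,a_p\}=\min\{\ell,\phi_{\F_p}(D_p)\}.
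\]

Now let $R$ have characteristic zero. Then $\Q\to\Q\otimes R$ is faithful, so $\phi_R(G)\leq\phi_{\Q\otimes R}(G)=\ell$. Thus \eqref{eq:profile} follows from \eqref{eq:trunc} and Lemma \ref{lem:sum}. This proves the first half.

Conversely, take a profile. Write $M^{(\omega)}$ for a direct sum of countably infinitely many copies of $M$. Define complexes of abelian groups
\[
D_p=(\Z/p)^{(\omega)}[a_p+1]\oplus\Z/p^\infty[b_p+1]\oplus\Z/p\,[c_p+1],\qquad
C=\Q^{(\omega)}[\ell+1]\oplus\bigoplus_pD_p,
\]
where any summand with an infinite shift is omitted. The summand $\Q^{(\omega)}[\ell+1]$ has $\phi_R=\ell_R$. Using $\F_p\otimes^{\mathbb L}\Z/p^\infty\simeq\F_p[1]$ and $c_p\leq b_p+1$, we find
\[
\phi_{\F_p}(D_p)=a_p,\qquad\phi_\Z(D_p)=\min\{a_p,b_p\},\qquad\kappa_{\F_p}(D_p)=\min\{a_p,c_p\}.
\]
Substitute these in Lemma \ref{lem:sum}. The extra occurrences of $a_p$ are absorbed by the term $\inf_{N(R)}a_p$, so $\phi_R(C)$ is the right-hand side of \eqref{eq:profile}. All shifts are at least $2$, so Theorem \ref{thm:complexes} provides the group.
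\end{proof}

\section{Collections of rings that detect $FP_n(\Z)$}

We finish by deducing the corollaries stated in the introduction.

\begin{corollary}\label{cor:fields}
Let $m,\ell_0,\ell_2,\ell_3,\ell_5,\ldots\in\{1,2,\dots,\infty\}$ satisfy $m\leq \ell_q$ for all $q$. There is a group $G$ with $\phi_\Z(G)=m$ and $\phi_F(G)=\ell_q$ for every field $F$ of characteristic $q$.
\end{corollary}
\begin{proof}
Realise the profile $\ell=\ell_0$, $a_p=\ell_p$, $b_p=c_p=m$.
\end{proof}

\begin{corollary}\label{cor:local}
There is a group of type $FP_\infty$ over every local ring that is not of type $FP_2(\Z[1/m])$ for any $m\geq1$.
\end{corollary}
\begin{proof}
Realise the profile $\ell=a_p=b_p=\infty$, $c_p=1$. Then $\phi_R(G)=\infty$ if $N(R)$ is finite, and $\phi_R(G)=1$ otherwise. At most one prime fails to be invertible in a local ring, while infinitely many fail in $\Z[1/m]$.
\end{proof}

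\begin{corollary}\label{cor:detect}
Let $2\leq n\leq\infty$ and let $\CR$ be a collection of rings. Every group that is of type $FP_n(R)$ for all $R\in\CR$ is of type $FP_n(\Z)$ if and only if both of the following hold:
\begin{enumerate}
\item every prime lies in $U(R)$ for some $R\in\CR$;
\item every infinite set of primes has infinite intersection with $N(R)$ for some $R\in\CR$.
\end{enumerate}
\end{corollary}
\begin{proof}
Suppose that (1) fails for $p$. Then Theorem \ref{thm:raag} gives a group of type $FP(R)$ for all $R\in\CR$ that is not of type $FP_2(\Z)$.

Suppose that (2) fails for an infinite set $S$. Realise the profile with $c_p=1$ for $p\in S$ and all other entries infinite. The resulting group has $\phi_R=\infty$ for all $R\in\CR$, and $\phi_\Z=1$.

Now assume (1) and (2), and let $\phi_R(G)\geq n$ for all $R\in\CR$. The collection is non-empty, so $G$ is finitely generated and has a profile. A ring with $U(R)\neq\emptyset$ has characteristic zero. Hence (1) and \eqref{eq:profile} show that $\ell\geq n$ and that $a_p,b_p\geq n$ for all $p$. For each finite $k\leq n$, the set $\{p\mid c_p<k\}$ has finite intersection with $N(R)$ for every $R\in\CR$, so it is finite by (2). Thus $\liminf_pc_p\geq n$, and \eqref{eq:profile} gives $\phi_\Z(G)\geq n$.
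\end{proof}

For example, the pair $\{\Z[1/2],\Z_{(2)}\}$ detects $FP_n(\Z)$. The pair $\{\Z[1/2],\F_2\}$ does not, and neither does the collection of all the rings $\Z_{(p)}$.

We do not claim that the groups of Theorem \ref{thm:class} are finitely presented or finite dimensional, and in general they cannot be. There are only countably many finitely presented groups, and the finite values of $\phi_R(G)$ are bounded by the cohomological dimension of $G$. We do not know which profiles occur in either of these two classes.

\end{document}
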